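\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\x}{{\bf x}}
\newcommand{\n}{{\bf n}}
\newcommand{\e}{{\bf e}}
\newcommand{\Eq}{E_{q\bar q}}
\newcommand{\Lm}{L_{\rm max}}
\newcommand{\Mg}{M_{\rm gap}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\large\bf Wilson loops from arbitrary multicentre branes,\\
screening lengths and mass gaps in gauge theories}

\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\vskip .2in
\centerline{\bf Abstract}
\medskip\noindent
We study the heavy quark--antiquark potential of strongly coupled ${\cal N}=4$ super-Yang--Mills theory in the supergravity approximation. The distribution of D3-branes and the scalar coupling of the quarks are arbitrary, and the energy is minimized over all static strings. We obtain a necessary and sufficient condition for complete screening and determine the screening length $\Lm$ to within a factor $1.32$. We prove that a mass gap always forces complete screening, with $\Lm\Mg\le\pi\sqrt{12/5}$. The converse is false in general, but it holds when the branes lie in a hyperplane. For branes on a plane and quarks orthogonal to it, the product equals $\pi$. For a uniform distribution over any smooth planar region we find $\Lm$ in closed form at every angle, and for the disc we find the whole potential. The strings in the disc background are absolute minima of the energy, which excludes an angular instability reported earlier.

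\section{Introduction}

At large $N$ and large 't Hooft coupling $R^4=4\pi g_sN$, the Coulomb branch of ${\cal N}=4$ $SU(N)$ super-Yang--Mills theory is described by the near-horizon geometry of parallel D3-branes \cite{Maldacena,KLT}. In units where $\alpha'=1$ this reads
\begin{equation}
ds_{10}^2=H^{-1/2}(-dt^2+dy_1^2+dy_2^2+dy_3^2)+H^{1/2}d\x^2\ ,\qquad
H(\x)=R^4\int\frac{d\mu(\x')}{|\x-\x'|^4}\ ,
\label{metric}
\end{equation}
with $\x\in\mathbb R^6$. The distribution of branes $\mu$ is a positive measure of unit mass, discrete or continuous. We assume only that its support $\cD$ is compact.

Brandhuber and Sfetsos \cite{BS} computed the quark--antiquark potential when $\mu$ is uniform on a disc of radius $r_0$ \cite{KLT,Sfe}. The force vanishes beyond the separation $\pi R^2/r_0$ for a string along the axis of the disc, and beyond $\pi R^2/2r_0$ for a string in its plane. They also found a gap $r_0/R^2$ in the spectrum of a massless scalar, and proposed that the screening is a sign of this gap. The two phenomena also appear together for distributions on balls of several dimensions \cite{FGPW} and on a spherical shell \cite{GR}.

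These computations, their extension to deformed backgrounds \cite{HSZ} and the classification of potentials in \cite{Kinar} all reduce the problem to one radial coordinate. It was pointed out in \cite{FGPW} that the generic trajectory is not of this type, and that a string at constant angle need not have the least energy. Small fluctuations were examined by Avramis, Sfetsos and Siampos \cite{ASS}. They concluded that the linear potentials of \cite{BS} are unstable, and so is the part of the disc potential that makes the screening length depend strongly on the orientation. More recently, Wilson loops at arbitrary angle were computed for a single probe brane in $AdS_5\times S^5$ \cite{MZ}. To our knowledge, no relation between screening and the gap has been established beyond examples.

We use the prescription of \cite{rey,malda}. A quark couples to the scalars through a unit vector $\n\in S^5$ and is represented by a string coming from $\x=\Lambda\n$, with $\Lambda\to\infty$. Unless stated otherwise, the quark and the antiquark have the same $\n$. We place them at $y\equiv y_1=\pm L/2$ and ignore motion along $y_2,y_3$, which only costs energy. The Nambu--Goto energy of a static string is $1/2\pi$ times its length in the metric
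\begin{equation}
ds^2=d\x^2+W^2dy^2\ ,\qquad W=H^{-1/2}\ .
\label{eff}
\end{equation}
It is convenient to introduce the height
\begin{equation}
z(\x)=\n\cdot\x-\max_{\x'\in\cD}\n\cdot\x'\ .
\end{equation}
The hyperplane $z=0$, which we call $\Sigma$, touches the distribution, and all branes have $z\le0$. An isolated quark is a straight string ending on the nearest brane, of length $z(\Lambda\n)+{\cal O}(1/\Lambda)$.

To any Lipschitz curve $\gamma$ from $(\x_-,-L/2)$ to $(\x_+,L/2)$, with $\x_\pm$ arbitrary, we assign
\begin{equation}
S[\gamma]=\int_\gamma ds-z(\x_+)-z(\x_-)\ .
\label{S}
\end{equation}
Joining $\x_\pm$ to $\Lambda\n$ by straight segments at constant $y$ gives a string whose length exceeds that of two isolated quarks by $S[\gamma]+{\cal O}(1/\Lambda)$. Conversely, every connected string is itself such a curve. Hence, as $\Lambda\to\infty$, the potential is
\begin{equation}
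\Eq(L)=\frac1{2\pi}\min\Big\{0,\ \inf_\gamma S[\gamma]\Big\}\ ,
\label{E}
\end{equation}
where the zero corresponds to two disconnected strings. A U-shaped solution that extends to infinity is a limit of these curves. Indeed, when cut at $|\x|=\Lambda$ it misses an interval ${\cal O}(\Lambda^{-3})$ in $y$, which can be crossed at a cost ${\cal O}(1/\Lambda)$.

By rescaling $y$ we see that $\Eq$ is non-decreasing, and that it is negative on an open set. There is therefore a length $\Lm(\n)\le\infty$ such that $\Eq<0$ for $L<\Lm$ and $\Eq=0$ for $L\ge\Lm$. The screening is complete if $\Lm$ is finite. In the conformal case $W=z^2/R^2$ along the string, and the solution with its tip at $z=z_t$ has \cite{rey,malda}
\begin{equation}
L=\frac{\beta R^2}{z_t}\ ,\qquad S=-\beta z_t\ ,\qquad
\beta\equiv\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\simeq1.198\ .
\label{conf}
\end{equation}

As in \cite{BS,FGPW}, the gap refers to the massless wave equation. For $\Psi=\phi(\x)e^{ik\cdot y}$ and $M^2=-k^2$ this is $-\nabla^2\phi=M^2H\phi$, where $\nabla^2$ is the flat Laplacian in $\mathbb R^6$. The bottom of its spectrum, with all partial waves included, is
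\begin{equation}
\Mg^2=\inf_{\phi\in C_c^\infty(\mathbb R^6)}\frac{\int|\nabla\phi|^2}{\int H\phi^2}\ .
\label{gap}
\end{equation}

Our main result is that, for every $\mu$ and every $\n$,
\begin{equation}
2\beta\,\ell\ \le\ \Lm\ \le\ \pi\ell\ ,\qquad
\ell(\n)\equiv\sup_{z(\x)>0}z\sqrt H\ \le\ \sqrt{\frac{12}5}\ \frac1{\Mg}\ .
\label{main}
\end{equation}
For branes distributed uniformly over a smooth planar region of area $A$, and $\n$ at an angle $\theta$ from the directions orthogonal to the plane, we find exactly
\begin{equation}
\Lm\,\Mg=\pi-2\arctan\sqrt{\sin\theta}\ ,\qquad \Mg=\frac1{R^2}\sqrt{\frac A\pi}\ .
\label{main2}
\end{equation}
The two lengths of \cite{BS} are the cases $\theta=0$ and $\theta=\pi/2$ for the disc.

The plan of the paper is the following. In section 2 we treat an arbitrary distribution, derive (\ref{main}) and examine whether screening implies a gap. In section 3 we turn to planar distributions, derive (\ref{main2}) and prove that the strings are stable when the region is convex. In section 4 we solve for the potential of the disc at all angles. Section 5 contains our conclusions. An appendix deals with distributions for which the screening is not complete.

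\section{D3-branes with an arbitrary distribution}

\subsection{The potential}

We will bound the potential on both sides in terms of
\begin{equation}
V(L)=\sup_\x\ \max\{0,\ 2z(\x)-LW(\x)\}\ .
\label{V}
\end{equation}
This is finite, because $|\x-\x'|\ge z$ implies $W\ge z^2/R^2$ for $z>0$.

Suppose first that $W\ge(z-a)/c$ everywhere, for some $a\ge0$ and $c>0$. Let $\zeta=\max(z-a,0)$, and let $\psi$ equal $y/c$ for $|y|\le\pi c/2$ and $\pm\pi/2$ beyond this interval. Then
\begin{equation}
ds\ \ge\ \sqrt{d\zeta^2+\zeta^2d\psi^2}\ \ge\ d(\zeta\sin\psi)\ .
\end{equation}
If $L\ge\pi c$, the ends of any curve have $\psi=\pm\pi/2$. Its length is then at least $\zeta_++\zeta_-\ge z(\x_+)+z(\x_-)-2a$. Hence
\begin{equation}
W\ge\frac{z-a}c\quad\Longrightarrow\quad 2\pi\Eq(L)\ge-2a\quad{\rm for}\quad L\ge\pi c\ .
\label{cone}
\end{equation}
By the definition (\ref{V}), the hypothesis holds with $c=L/\pi$ and $2a=V(2L/\pi)$.

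For a bound in the other direction, take a point $\x_*$ with height $z_*>0$ and put $W_*=W(\x_*)$. Every brane obeys $|\x_*-\x'|\ge z_*$, so that for $t\ge0$
\begin{equation}
|\x_*+t\n-\x'|\le|\x_*-\x'|\,(1+t/z_*)\ .
\end{equation}
On the ray $\x_*+t\n$ we thus have $W\le z^2/R_*^2$, with $R_*^2=z_*^2/W_*$. We may use the conformal solution (\ref{conf}), with $R_*$ in place of $R$, as a trial string on this ray.

If $L\le L_*\equiv\beta z_*/W_*$, its tip lies on the ray and
\begin{equation}
S\le-\frac{\beta^2z_*^2}{W_*L}\le LW_*-2\beta z_*\ ,
\end{equation}
by the inequality of the arithmetic and geometric means. If $L>L_*$, we take the solution with its tip at $\x_*$ and insert there a segment along $y$ of extent $L-L_*$. This gives $S\le-\beta z_*+(L-L_*)W_*=LW_*-2\beta z_*$, the same bound as before. Optimizing over $\x_*$ and using (\ref{cone}), we obtain
\begin{equation}
-V(2L/\pi)\ \le\ 2\pi\Eq(L)\ \le\ -\beta\,V(L/\beta)\ .
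\label{sandwich}
\end{equation}
For coincident branes $V=R^2/L$, and the upper bound is an equality. Note that the lower bound holds for all curves, while the trial strings stay in $z>0$. It therefore does not matter whether strings are allowed to cross the branes.

\subsection{The screening length}

The function $V(L)$ vanishes precisely when $L\ge2\ell$, with $\ell$ defined in (\ref{main}). Hence (\ref{sandwich}) gives
\begin{equation}
2\beta\,\ell\le\Lm\le\pi\ell\ ,
\label{Lbounds}
\end{equation}
where $2\beta\simeq2.396$.

This can be expressed directly in terms of the branes. Let $\nu(r)$ be the supremum of the fraction of branes contained in a ball of radius $r$ centred on $\Sigma$. If $\x$ has height $z>0$ and $\x_0$ is its projection on $\Sigma$, every brane satisfies
\begin{equation}
z^2+|\x'-\x_0|^2\ \le\ |\x-\x'|^2\ \le\ (z+|\x'-\x_0|)^2\ .
\label{foot}
\end{equation}
We insert the first inequality in $H$ and integrate by parts. With the second we keep only the branes that have $|\x'-\x_0|\le z$. The result is
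\begin{equation}
\frac{R^4\nu(z)}{16z^4}\ \le\ \sup_{z(\x)=z}H\ \le\ 4R^4\int_0^\infty\frac{\nu(r)\,r\,dr}{(z^2+r^2)^3}\ .
\label{Hnu}
\end{equation}
Now define $\Theta=\sup_r\nu(r)/r^2$. If it is finite, then $\nu(r)\le\min(1,\Theta r^2)$ and
\begin{equation}
H\le\frac{R^4}{z^2(z^2+1/\Theta)}\qquad{\rm for}\quad z>0\ .
\label{Hdisc}
\end{equation}
It follows that $R^2\sqrt\Theta/4\le\ell\le R^2\sqrt\Theta$, and so
\begin{equation}
\frac\beta2\,R^2\sqrt\Theta\ \le\ \Lm\ \le\ \pi R^2\sqrt\Theta\ .
\label{LTheta}
\end{equation}
Thus \emph{the screening is complete if and only if the fraction of branes in a ball of radius $r$ centred on $\Sigma$ is at most a constant times $r^2$.}

The right-hand side of (\ref{Hdisc}) is the harmonic function on the axis of a uniform disc of radius $\Theta^{-1/2}$. The map $(\x,y)\mapsto(\max(z,0),y)$ therefore sends any curve to a curve on the axis of that disc, without increasing $S$. Hence, at fixed $\Theta$ and at every $L$, no distribution has a lower potential than the disc with $\n$ along its axis. In particular, the disc saturates the upper bounds in (\ref{Lbounds}) and (\ref{LTheta}), as section 3.1 confirms.

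These upper bounds extend to a quark and an antiquark with different vectors $\n_\pm$, for which each end in (\ref{S}) carries its own height function. We use a reflection argument of the kind employed in \cite{Bachas}. Suppose that $L=L_++L_-$ with $2L_\pm\ge\Lm(\n_\pm)$, and cut the curve where it first reaches $y=-L/2+L_-$. Each piece, together with its mirror image, is a curve with equal vectors at its ends and separation $2L_\pm$. It therefore has $S\ge0$. The original $S$ is the average of the two, so that
\begin{equation}
\Lm(\n_+,\n_-)\le\tfrac12\big(\Lm(\n_+)+\Lm(\n_-)\big)\ .
\label{two}
\end{equation}

\subsection{The mass gap}

Consider the trial function
\begin{equation}
\phi=\frac1{(\lambda^2+|\x-\x_0|^2)^2}\ ,\qquad-\nabla^2\phi=24\lambda^2\phi^2\ ,
\end{equation}
which is the extremal function of the Sobolev inequality in six dimensions \cite{Talenti}. It decays fast enough to be used in (\ref{gap}). Since $-\nabla^2|\x|^{-4}=4\pi^3\delta^6(\x)$, the convolution of $|\x|^{-4}$ with $\phi^2$ equals $\pi^3\phi/6\lambda^2$. Therefore
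\begin{equation}
\int H\phi^2=\frac{\pi^3R^4}{6\lambda^2}\int\phi\,d\mu\ ,\qquad
\int|\nabla\phi|^2=24\lambda^2\int\phi^3=\frac{2\pi^3}{5\lambda^4}\ ,
\end{equation}
and for all $\x_0$ and $\lambda>0$
\begin{equation}
\Mg^2\ \lambda^2R^4\int\frac{d\mu(\x')}{(\lambda^2+|\x'-\x_0|^2)^2}\ \le\ \frac{12}5\ .
\label{bubble}
\end{equation}
Given a point $\x$ of height $z>0$, we choose $\lambda=z$ and let $\x_0$ be its projection on $\Sigma$. Then (\ref{foot}) gives $\Mg^2z^2H(\x)\le12/5$, which completes the derivation of (\ref{main}). Hence \emph{a mass gap implies complete screening in every direction}, with
\begin{equation}
\Lm\ \le\ \pi\sqrt{\frac{12}5}\ \frac1{\Mg}\ <\ \frac{4.87}{\Mg}\ .
\label{universal}
\end{equation}
By (\ref{two}), the same bound holds for unequal vectors $\n_\pm$.

The converse is false. Place a finite fraction of the branes at the origin and spread the rest uniformly over a five-sphere of radius $r_0$. Outside the sphere $H=R^4/|\x|^4$, so that $\ell=R^2/4r_0$ and the screening is complete for all $\n$. However, (\ref{bubble}) with $\x_0=0$ and $\lambda\to0$ gives $\Mg=0$. The quarks are sensitive only to the outer part of the distribution, whereas the gap depends on all of it.

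The converse does hold if the branes lie in a hyperplane, as is the case for all the supersymmetric distributions in \cite{BS}. Let $\n$ be normal to the hyperplane and suppose that $\ell(\n)$ is finite. For $\epsilon>0$ define the smooth positive functions
\begin{equation}
I_j(\x)=R^4\int\frac{d\mu(\x')}{q^{j/2}}\ ,\qquad q=|\x-\x'|^2+\epsilon^2\ .
\end{equation}
We have $q^{-3/2}=\frac4\pi\int_0^\infty dt\,(q+t^2)^{-2}$. The quantity $R^4\int d\mu\,(q+t^2)^{-2}$ is at most $I_4$. It is also a value of $H$ at height $\sqrt{z^2+\epsilon^2+t^2}$, and so it is at most $\ell^2/t^2$. Splitting the integral as in \cite{Hedberg}, we find
\begin{equation}
I_3\le\frac4\pi\int_0^\infty dt\,\min\Big(I_4,\frac{\ell^2}{t^2}\Big)=\frac8\pi\,\ell\sqrt{I_4}\ .
\end{equation}
Moreover $-\nabla^2q^{-3/2}=3q^{-5/2}+15\epsilon^2q^{-7/2}$, and $I_3I_5\ge I_4^2$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}
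\frac{-\nabla^2I_3}{I_3}\ \ge\ \frac{3I_5}{I_3}\ \ge\ \frac{3I_4^2}{I_3^2}\ \ge\ \frac{3\pi^2}{64\ell^2}\,I_4\ .
\end{equation}
We substitute this in the identity
\begin{equation}
\int|\nabla\phi|^2+\int\phi^2\,\frac{\nabla^2I_3}{I_3}=\int I_3^2\,|\nabla(\phi/I_3)|^2\ge0
\end{equation}
and let $\epsilon\to0$, so that $I_4$ increases to $H$. This gives $\Mg\ge\sqrt3\,\pi/8\ell$. Thus, \emph{for branes in a hyperplane, complete screening along the normal is equivalent to a mass gap}, and when they occur
\begin{equation}
1.62\ <\ \frac{\sqrt3\,\pi\beta}4\ \le\ \Lm\Mg\ \le\ \pi\sqrt{\frac{12}5}\ <\ 4.87\ .
\label{equiv}
\end{equation}

As an example, take the uniform distribution on a three-sphere of radius $r_0$, with $\n$ in the orthogonal $x_5$--$x_6$ plane. The string at constant angle gives a linear potential \cite{BS}, but it was argued in \cite{FGPW} that the true string bends towards the sphere and is screened. In the coordinates of \cite{BS}, with $U\ge r_0$,
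\begin{equation}
z^2H\le(x_5^2+x_6^2)H=\frac{R^4(U^2-r_0^2)\sin^2\theta}{U^2(U^2-r_0^2\cos^2\theta)}
\le\frac{R^4(U^2-r_0^2)}{U^4}\le\frac{R^4}{4r_0^2}\ ,
\end{equation}
with equality at $\x=r_0\n$. Hence $\ell=R^2/2r_0$ and $\beta\le\Lm r_0/R^2\le\pi/2$. The gap is $2\sqrt2\,r_0/R^2$, the mass of the nodeless mode $\phi=U^{-4}$ \cite{BS,FGPW}. Therefore $\Lm\Mg\ge2\sqrt2\,\beta>3.38$, and the constant in (\ref{universal}) cannot be lowered to the value $\pi$ of the disc.

\section{D3-branes distributed on a plane}

When the branes lie in a two-dimensional plane, the bounds can be replaced by equalities. We write $\x=(\x_\parallel,\x_\perp)\in\mathbb R^2\times\mathbb R^4$ and $w=|\x_\perp|$.

\subsection{Trajectory orthogonal to the plane}

The harmonic function obeys
\begin{equation}
w^2H=\pi R^4\int d\mu(\x')\ \frac{w^2}{\pi\,(w^2+|\x_\parallel-\x'|^2)^2}\ .
\end{equation}
The kernel has unit integral over the plane and tends to a $\delta$-function as $w\to0$. For $\n$ orthogonal to the plane we therefore have
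\begin{equation}
\ell^2=\sup w^2H=\pi R^4\sigma_{\rm max}\ ,
\end{equation}
where $\sigma_{\rm max}$ is the essential supremum of the surface density $\sigma$. If $\mu$ has no bounded density, then $\ell=\infty$, and by section 2 there is neither complete screening nor a gap.

Assume that $\sigma_{\rm max}$ is finite. We know that $\Lm\le\pi\ell$. Hardy's inequality in four dimensions, $\int|\nabla_\perp\phi|^2\ge\int\phi^2/w^2$, together with $H\le\ell^2/w^2$, gives $\Mg\ge1/\ell$.

To reverse these inequalities, put the origin at a Lebesgue point of $\sigma$ with $\sigma(0)>0$, and let $\ell_0^2=\pi R^4\sigma(0)$. As $\epsilon\to0$,
\begin{equation}
H_\epsilon(\x)\equiv\epsilon^2H(\epsilon\x)\to\ell_0^2/w^2\ ,
\end{equation}
uniformly on compact sets away from the plane. The quotient (\ref{gap}) for $\phi(\x/\epsilon)$ equals the quotient for $\phi(\x)$ computed with $H_\epsilon$. The constant in Hardy's inequality is optimal, and it remains so on $\mathbb R^2\times\mathbb R^4$, as we see by taking $\phi$ to vary slowly along the plane. Hence $\Mg\le1/\ell_0$.

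Similarly, shrinking a curve by $\x\to\epsilon\x$ at fixed $y$ gives $\epsilon$ times the value of $S$ computed with $H_\epsilon$. On the ray $\x=z\n$ the limiting metric is $dz^2+z^2dy^2/\ell_0^2$, a flat plane with polar angle $y/\ell_0$. For $L<\pi\ell_0$, the chord between the two points with $z=1$ avoids the origin and has $S=2\sin(L/2\ell_0)-2<0$. Hence $\Lm\ge\pi\ell_0$.

Since $\sigma(0)$ can be taken arbitrarily close to $\sigma_{\rm max}$, we conclude that for every planar distribution
\begin{equation}
\Mg=\frac1{R^2\sqrt{\pi\sigma_{\rm max}}}\ ,\qquad\Lm=\frac\pi\Mg\ .
\label{planar}
\end{equation}

\subsection{Trajectory at an arbitrary angle}

Now let the branes be uniform over a bounded region of area $A$ with a $C^1$ boundary, so that $\ell_0\equiv R^2\sqrt{\pi/A}=1/\Mg$. We write
\begin{equation}
\n=\cos\theta\,\e_\perp+\sin\theta\,\e_\parallel\ ,\qquad0\le\theta\le\frac\pi2\ ,
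\end{equation}
with unit vectors $\e_\perp$ and $\e_\parallel$ orthogonal and parallel to the plane. We put the origin at a point of $\cD$ where $x_1\equiv\e_\parallel\cdot\x$ is largest.

The region is then contained in the half-plane $x_1\le0$. Filling this half-plane with the same density gives
\begin{equation}
H\le H_{\rm hp}=\frac{\ell_0^2}2\int_{-\infty}^0\frac{dx_1'}{\big((x_1-x_1')^2+w^2\big)^{3/2}}
=\frac{\ell_0^2}{2\rho(\rho+x_1)}\ ,\qquad\rho=\sqrt{x_1^2+w^2}\ .
\end{equation}
We introduce angles by $x_1=-\rho\cos2\chi$ and $w=\rho\sin2\chi$, with $0\le\chi\le\pi/2$, and we set $\varphi=y/\ell_0$. Then $H_{\rm hp}^{-1/2}=2\rho\sin\chi/\ell_0$, so that
\begin{equation}
ds^2\ge d\rho^2+4\rho^2(d\chi^2+\sin^2\chi\,d\varphi^2)\ ,\qquad
z\le\rho\cos2(\chi-\chi_n)\ ,\qquad\chi_n=\frac\pi4+\frac\theta2\ .
\label{sphcone}
\end{equation}
The metric on the right is that of a cone over a hemisphere of radius 2. The quark and the antiquark define the points $N_\pm=(\chi_n,\pm L/2\ell_0)$ on the unit sphere. Their angular distance $\omega$ is given by
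\begin{equation}
\cos\omega=\cos^2\chi_n+\sin^2\chi_n\cos(L/\ell_0)\ .
\end{equation}
As $L$ increases from zero, $\omega$ first reaches $\pi/2$ at $L=L_c$, where
\begin{equation}
\cos\frac{L_c}{\ell_0}=-\cot^2\chi_n=-\frac{1-\sin\theta}{1+\sin\theta}\ ,\qquad
L_c=\ell_0\big(\pi-2\arctan\sqrt{\sin\theta}\,\big)\ .
\end{equation}

Take $L=L_c$. Let $\delta$ be the angular distance of $(\chi,\varphi)$ from $N_+$, and define
\begin{equation}
\Phi=\rho\cos\big(\min(2\delta,\pi)\big)\ .
\end{equation}
Then $d\Phi^2\le d\rho^2+4\rho^2d\delta^2\le ds^2$. At the end $y=L/2$ of any curve we have $\delta=|\chi-\chi_n|$, and so $\Phi\ge z$. At the other end the triangle inequality gives $\delta\ge\pi/2-|\chi-\chi_n|$, and so $\Phi\le-\rho\cos2(\chi-\chi_n)\le-z$. The length is therefore at least $z(\x_+)+z(\x_-)$. This means that $S\ge0$ and $\Lm\le L_c$.

Next take $L<L_c$. Since $L/\ell_0<\pi$, the shortest arc from $N_-$ to $N_+$ stays in the hemisphere and avoids the pole $\chi=0$, where the branes are. The cone over this arc is a flat wedge of opening angle $2\omega<\pi$. Consider the chord joining the two points with $\rho=1$, and place it in the plane spanned by $\e_\parallel$ and $\e_\perp$. Its ends are at $\x=\n$, it stays away from the half-plane, and in the background $H_{\rm hp}$ it has
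\begin{equation}
S=2\sin\omega-2<0\ .
\end{equation}
The function $H_\epsilon$ is produced by the region $\cD/\epsilon$ with unchanged density. This region tends to the half-plane, because the boundary is $C^1$ at the origin. Hence $H_\epsilon\to H_{\rm hp}$ uniformly on the chord, and a sufficiently shrunken chord has $S<0$ in the actual background. We conclude that
\begin{equation}
\Lm=R^2\sqrt{\frac\pi A}\ \Big(\pi-2\arctan\sqrt{\sin\theta}\Big)\ ,
\label{Ltheta}
\end{equation}
which is (\ref{main2}). The result does not depend on the shape of the region. It decreases by a factor of two between $\theta=0$ and $\theta=\pi/2$, and it has a square-root cusp at $\theta=0$.

\subsection{Stability}

Suppose that the branes are uniform over a \emph{convex} planar region. We will show that every U-shaped solution of the equations of motion that avoids the branes is an absolute minimum of the energy.

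We need the following form of the Borell--Brascamp--Lieb inequality \cite{Borell,BL}; see \cite{OS} for its use with convolutions. Let $f(\x,\x')\ge0$ be integrable over $\x'\in\mathbb R^d$, and let $f^{-1/j}$ be jointly convex for some $j>d$, the value $+\infty$ being allowed. Then $(\int d^d\x'f)^{-1/(j-d)}$ is convex in $\x$. We apply this with $d=2$ and $j=4$ to the function equal to $(|\x-\x'|^2+\epsilon^2)^{-2}$ for $\x'\in\cD$ and to zero otherwise. Letting $\epsilon\to0$, we find that
\begin{equation}
W=H^{-1/2}\quad\hbox{is a convex function on }\mathbb R^6\ .
\end{equation}

Let $\x_*(y)$, with $|y|<L/2$, be a solution $\gamma_*$ whose two ends go to infinity along $\n$. With a prime denoting $d/dy$ and $W_*=W(\x_*)$, define
\begin{equation}
{\cal L}=\sqrt{|\x_*'|^2+W_*^2}\ ,\qquad{\bf P}=\frac{\x_*'}{\cal L}\ ,\qquad Q=\frac{W_*}{\cal L}\ .
\end{equation}
Then ${\bf P}^2+Q^2=1$, the equation of motion is ${\bf P}'=Q\nabla W_*$, and $p=QW_*$ is conserved. The function
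\begin{equation}
\Phi(\x,y)={\bf P}(y)\cdot(\x-\x_*(y))+\int_0^y{\cal L}\,dy
\end{equation}
satisfies $\nabla\Phi={\bf P}$ and, by convexity,
\begin{equation}
\partial_y\Phi=Q\big[W_*+\nabla W_*\cdot(\x-\x_*)\big]\le Q\,W(\x)\ .
\end{equation}
Along any curve with $dy\ge0$ we therefore have $d\Phi\le{\bf P}\cdot d\x+QW\,dy\le ds$.

Now take an arbitrary $\gamma$ and any $\eta<L/2$. Replace $y$ along $\gamma$ by its running maximum, truncated to $[-\eta,\eta]$. This does not increase the length, and it makes $dy\ge0$. Hence
\begin{equation}
\int_\gamma ds\ \ge\ \int_{-\eta}^\eta{\cal L}\,dy+{\bf P}(\eta)\cdot(\x_+-\x_*(\eta))-{\bf P}(-\eta)\cdot(\x_--\x_*(-\eta))\ .
\end{equation}
In terms of arc length the equation of motion reads $d{\bf P}/ds=-\frac12p^2\nabla H={\cal O}(|\x_*|^{-5})$. It follows that ${\bf P}(\pm\eta)=\pm\n+{\cal O}(|\x_*|^{-4})$. Letting $\eta\to L/2$ we obtain
\begin{equation}
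S[\gamma]\ge S[\gamma_*]\ .
\end{equation}
A curve that stays at a point of $\cD\cap\Sigma$, where $W=0$, has $S=0$. So $S[\gamma_*]\le0$, and $\gamma_*$ gives the exact potential, $2\pi\Eq=S[\gamma_*]$. In particular, no fluctuation can lower its energy.

\section{D3-branes distributed on a disc}

For the disc we can find the solutions for every $\theta$. In this section lengths along $y$ are measured in units of $R^2/r_0$, and energies and $\x$ in units of $r_0$.

\subsection{The general trajectory}

By symmetry we may look for solutions in the plane through the centre spanned by $\e_\perp$ and $\e_\parallel$. We use the coordinates
\begin{equation}
\x=u\cos\vartheta\,\e_\perp+\sqrt{1+u^2}\,\sin\vartheta\,\e_\parallel\ ,
\end{equation}
in which $W^2=u^2(u^2+\cos^2\vartheta)$ \cite{KLT,FGPW}. The metric (\ref{eff}) becomes
\begin{equation}
ds^2=(u^2+\cos^2\vartheta)\Big(\frac{du^2}{1+u^2}+u^2dy^2+d\vartheta^2\Big)\ .
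\label{liou}
\end{equation}
This is of Liouville type. The analogous separability for point particles in D-brane backgrounds was studied in \cite{CL}.

Define a parameter $\tau$ by $ds=(u^2+\cos^2\vartheta)\,d\tau$. Consider the geodesic that is symmetric about a tip $(u_0,\vartheta_0)$ at $\tau=0$, and put $k=\sin\vartheta_0$ and $k'=\cos\vartheta_0$. Its equations separate:
\begin{equation}
\dot y=\frac p{u^2}\ ,\qquad\dot\vartheta^2=k^2-\sin^2\vartheta\ ,\qquad
\frac{\dot u^2}{1+u^2}=u^2+k'^2-\frac{p^2}{u^2}\ ,
\label{eom}
\end{equation}
where $p^2=u_0^2(u_0^2+k'^2)$. We substitute
\begin{equation}
1+u^2=\frac b{\sin^2t}\ ,\qquad\sin\vartheta=k\sin\xi\ ,\qquad b=1+u_0^2\ ,\qquad m=\frac{k^2-u_0^2}b\ .
\end{equation}
Both $t$ and $\xi$ decrease from $\pi/2$ as we move away from the tip, and
\begin{equation}
d\tau=-\frac{dt}{\sqrt b\,\Delta}=-\frac{d\xi}{\sqrt{1-k^2\sin^2\xi}}\ ,\qquad\Delta=\sqrt{1-m\sin^2t}\ .
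\end{equation}

The string reaches infinity at $t=0$, after a finite interval $\tau=T$. There we need $\vartheta=\theta$, that is $\xi=\alpha$ with $\sin\alpha=\sin\theta/k$. The condition is
\begin{equation}
T=\int_0^{\pi/2}\frac{dt}{\sqrt{1-k^2\sin^2t+u_0^2(1+\sin^2t)}}=\int_\alpha^{\pi/2}\frac{d\xi}{\sqrt{1-k^2\sin^2\xi}}\ ,
\label{match}
\end{equation}
or ${\bf K}(m)/\sqrt b={\bf K}(k^2)-{\bf F}(\alpha|k^2)$.\footnote{Elliptic integrals are written in terms of the parameter $m$, the square of the modulus, which may be negative. Also ${\bf\Pi}(c|m)=\int_0^{\pi/2}dt\,(1-c\sin^2t)^{-1}\Delta^{-1}$.} Let $0<\theta<\pi/2$ and $\sin\theta<k<1$. The last integral in (\ref{match}) lies strictly between $0$ and ${\bf K}(k^2)$. The first decreases strictly from ${\bf K}(k^2)$ to $0$ as $u_0$ runs from $0$ to $\infty$. Hence there is a unique solution $u_0(k)>0$, and it is continuous in $k$. Since $\vartheta_0>\theta$, the string bends towards the rim of the disc.

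The separation follows from the first of (\ref{eom}):
\begin{equation}
L=2p\int_0^T\frac{d\tau}{u^2}=\frac{2p}{\sqrt b}\Big({\bf\Pi}(1/b\,|\,m)-{\bf K}(m)\Big)\ .
\label{Ldisc}
\end{equation}
Half of the length is $\int(1+u^2-1+\cos^2\vartheta)\,d\tau$. The identity
\begin{equation}
\frac1{\Delta\sin^2t}=\frac{m\sin^2t}\Delta-\frac d{dt}(\Delta\cot t)
\end{equation}
shows that $\int(1+u^2)\,d\tau=u+\sqrt b\,({\bf K}(m)-{\bf E}(m))+o(1)$ at large $u$. The other two terms give $-T$ and ${\bf E}(k^2)-{\bf E}(\alpha|k^2)$. Subtracting the height of the end, $z=u-\sin\theta+o(1)$, we obtain
\begin{equation}
\Eq=\frac1\pi\left(\frac{u_0^2}{\sqrt b}\,{\bf K}(m)-\sqrt b\,{\bf E}(m)+{\bf E}(k^2)-{\bf E}(\alpha|k^2)+\sin\theta\right)\ .
\label{Edisc}
\end{equation}
By section 3.3, equations (\ref{match}), (\ref{Ldisc}) and (\ref{Edisc}) give the exact potential, with $k$ as the parameter.

\subsection{Limiting cases}

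As $k\to\sin\theta$ we have $T\to0$ and $u_0\to\infty$. Then $L\le2pT/u_0^2\to0$, which is the Coulombic regime.

As $k\to1$, the last integral in (\ref{match}) equals $\ln(4/k')-{\rm artanh}(\sin\theta)+o(1)$ and diverges. The first is at most $\pi/2u_0$, so that $u_0\to0$. Because $1-m=(k'^2+2u_0^2)/b$, the first integral equals $\ln\big(4/\sqrt{k'^2+2u_0^2}\,\big)+o(1)$. Comparing the two we find
\begin{equation}
\frac{k'^2}{k'^2+2u_0^2}\ \to\ \frac{1-\sin\theta}{1+\sin\theta}\ .
\end{equation}
With $v=u^2$ the separation is
\begin{equation}
L=\int_{u_0^2}^\infty\frac{p\,dv}{v\sqrt{(1+v)(v^2+k'^2v-p^2)}}\ .
\end{equation}
After rescaling $v$ by $k'^2$, the factor $1+v$ tends to one. Without it the integral equals $\pi/2+\arcsin\big(k'^2/(k'^2+2u_0^2)\big)$. Hence
\begin{equation}
L\ \to\ \frac\pi2+\arcsin\frac{1-\sin\theta}{1+\sin\theta}=\pi-2\arctan\sqrt{\sin\theta}\ ,
\end{equation}
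which confirms (\ref{Ltheta}) by an independent route. By continuity our solutions cover all separations $0<L<\Lm$. Both $\Eq$ and the force $p/2\pi$ tend to zero at $\Lm$.

The two solutions of \cite{BS} have constant $\vartheta$. For $\theta=\pi/2$ we set $k=1$ and $\alpha=\pi/2$. For $\theta=0$ we set $k=0$ and $\alpha=\pi/2-T$. In both cases $u_0$ is free, and (\ref{Ldisc}) and (\ref{Edisc}) reduce to the expressions given there.

It was reported in \cite{ASS} that the string with $\theta=0$ becomes unstable against angular fluctuations beyond a critical separation. Section 3.3 excludes this, and we can also check it directly. From (\ref{liou}), the change of length at second order in $\vartheta$ is
\begin{equation}
\frac12\int_{-T}^Td\tau\,\big(\dot\vartheta^2-\vartheta^2\big)\ ,\qquad\vartheta(\pm T)=0\ .
\end{equation}
This is positive definite if $T<\pi/2$. Setting $k=0$ in the first integral of (\ref{match}) shows that $T<\pi/2$ for every $u_0>0$. The method of \cite{ASS} estimates the angular spectrum by replacing a Schr\"odinger potential with a square well, and we attribute the disagreement to this approximation. The dependence of the screening length on the orientation is thus a property of the stable classical strings.

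\section{Concluding remarks and open problems}

We have determined when the heavy quark--antiquark potential is completely screened, for an arbitrary bounded distribution of D3-branes. The answer depends only on how the branes accumulate near the hyperplane that touches the distribution in the direction of the quark. A mass gap always implies complete screening, at a distance of at most $4.87/\Mg$. The converse, suggested in \cite{BS} on the basis of the disc, holds for branes in a hyperplane and fails in general. For planar distributions the relation becomes exact, and for the disc the potential is now known at all angles.

Two of our constants may not be optimal. We have shown only that the supremum of $\Lm\Mg$ lies between $3.38$ and $4.87$, and we do not know the best lower constant in (\ref{Lbounds}). We have not treated the rotating branes of \cite{BS}. At finite temperature the effective metric is no longer of the form (\ref{eff}), and our bounds do not apply as they stand.

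All our statements concern classical strings and fields in the background (\ref{metric}). For the disc the string approaches the branes as $L\to\Lm$. The curvature is large there \cite{FGPW}, and $\alpha'$-corrections may smooth the threshold. It would be interesting to compute them, and to find a field-theory argument for (\ref{universal}).

\appendix
\section{D3-branes on a ring and discrete distributions}

Suppose that $\nu(r)$ lies between two positive multiples of $r^d$ for small $r$, with $0\le d<2$. By (\ref{Hnu}), $W\ge{\rm const}\cdot z^{2-d/2}$ for all $z>0$. At each small height there is also a point where the reverse inequality holds with another constant. At large $L$ the supremum in (\ref{V}) is then of order $L^{-2/(2-d)}$, and (\ref{sandwich}) gives
\begin{equation}
-\frac{C_1}{L^{2/(2-d)}}\ \le\ \Eq\ \le\ -\frac{C_2}{L^{2/(2-d)}}\ ,\qquad L\to\infty\ ,
\end{equation}
with positive constants $C_1$ and $C_2$.

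For a ring, $d=1$ for every $\n$. The $L^{-2}$ law found in \cite{BS} in the plane of the ring therefore holds in all directions. This includes the axis, where the string at constant angle gives a linear potential. For the semicircle distribution on a segment, $d=1$ if $\n$ is orthogonal to the segment and $d=3/2$ otherwise. This extends the $L^{-2}$ and $L^{-4}$ laws of \cite{FGPW} to all angles.

A finite number of branes has $d=0$, so that a Coulomb tail always remains. It was argued in \cite{HSZ} that the screening nevertheless survives in a smoothed form. We can bound the tail as follows. Let $\mu_N$ be obtained from a distribution $\mu$ with finite $\ell$ by moving every brane a distance of at most $a$. For $z>a$, the distance to each brane is reduced at most by the factor $1-a/z$. Hence
\begin{equation}
W_N\ \ge\ \Big(1-\frac az\Big)^2\,\frac z\ell\ \ge\ \frac{z-2a}\ell\ .
\end{equation}
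The new height obeys $z_N\le z+a$, so that $W_N\ge(z_N-3a)/\ell$ everywhere. Then (\ref{cone}) gives, for the potential of $\mu_N$,
\begin{equation}
-\frac{3a}\pi\ \le\ \Eq\ \le\ 0\qquad{\rm for}\quad L\ge\pi\ell\ .
\end{equation}
For $N$ branes spread evenly over the disc, $a={\cal O}(r_0/\sqrt N)$. Beyond $\pi R^2/r_0$ the classical potential is therefore at most of the order of the mass of a string stretched between neighbouring branes.

\end{document}
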